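\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\SDiff}{SDiff}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of Shnirelman's inequality in 2D]
{On Shnirelman's inequality in 2D: a short proof by crossings in a moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B75, 05C21, 35Q31}
\keywords{Shnirelman's inequality, area-preserving maps, pipe flows, BV vector fields}

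\begin{abstract}
Schiffer and Zizza showed that an area-preserving diffeomorphism $f$ of the
square can be reached by a non-smooth incompressible flow whose
$L^q_tL^p_x$-cost is at most a constant times $\|f-\Id\|_{L^p}$. We give a short,
self-contained proof. The fluid travels in pipes, as in their work, but two
streams cross by a swap carried out in a frame that moves with them, so the flow
never has to stop. The pipes have constant width between corners, and their
travel times need not agree. The proof gives one flow that works for all
$p,q\in[1,\infty]$, with an absolute constant.
\end{abstract}
\maketitle

\section{Introduction}

The motion of an ideal incompressible fluid in $M=[0,1]^\nu$ can be recorded by
its Eulerian velocity $u$, a divergence-free field tangent to $\partial M$, or by
the Lagrangian maps $\varphi_t$, which send each particle to its position at time
$t$. These maps preserve volume, and $u=\dot\varphi_t\circ\varphi_t^{-1}$. For
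finite $q$, set
\[
 \mathcal A_{q,p}\{\varphi_t\}=\int_0^1\|\dot\varphi_t\|_{L^p}^q\,dt
 =\int_0^1\|u(t)\|_{L^p}^q\,dt .
\]
Arnold \cite{Arnold} identified the solutions of the Euler equations with the
critical points of the action $\mathcal A_{2,2}$ on the group $\SDiff(M)$ of
volume-preserving diffeomorphisms. This leads to the \emph{two-point problem} of
joining two given configurations as cheaply as possible. A smooth minimizer need
not exist \cite{Sh85}, although there is one among Brenier's generalized flows
\cite{Brenier}.

One can still estimate the cost. Let $\dist(f,g)$ be the infimum of the length
$\mathcal A_{1,2}$ over piecewise smooth paths from $f$ to $g$ in $\SDiff(M)$. It
is at least $\|f-g\|_{L^2}$. For $\nu\ge3$, Shnirelman \cite{Sh85,Sh94} bounded it
above by a power of $\|f-g\|_{L^2}$, and Schiffer and Zizza reached the exponent
one.

\begin{thm}[\cite{SZ24}]
For $\nu\ge3$ and $f,g\in\SDiff(M)$ we have $\dist(f,g)\le C(\nu)\|f-g\|_{L^2}$.
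\end{thm}

\subsection{The two-point problem on the square}
From now on $M=[0,1]^2$. Elements of $\SDiff(M)$ are area-preserving
diffeomorphisms of the open square that extend continuously by the identity to
$\partial M$. Planar trajectories can braid, and this rules out any such estimate
for smooth paths (see also \cite{ER}).

\begin{thm}[\cite{Sh85,Sh94}]
On $\SDiff([0,1]^2)$, the function $\dist(\Id,\cdot)$ is unbounded in every
$L^2$-neighborhood of the identity.
\end{thm}

On the torus, a linear estimate survives in small $H^s$-neighborhoods of the
identity \cite{DHM}. To obtain global estimates one admits discontinuous flows.
For permutations of a tiling of the square, Shnirelman \cite{Sh85} obtained the
exponent $1/64$ and Zizza \cite{Zizza} the exponent $2/7$. The linear bound is due
to Schiffer and Zizza \cite{SZ26}.

To state it, let $S(M)$ be the set of measurable area-preserving maps of $M$. Let
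$\mathcal C_{q,p}(f,g)$ be the class of paths
$\varphi\in AC_{\rm loc}([0,1),S(M))$ such that $\varphi_0=f$,
$\varphi_t\to g$ in $L^p$ as $t\to1$, and
$\dot\varphi_t\circ\varphi_t^{-1}\in L^q_{\rm loc}([0,1),L^p(M))$.

\begin{thm}[Shnirelman's inequality for $\nu=2$, {\cite[Theorem 1.5]{SZ26}}]
\label{thm:intro}
There is an absolute constant $C$ with the following property. For each
$f\in\SDiff(M)$, some $\varphi\in\mathcal C_{1,2}(\Id,f)$ satisfies
\[
 \mathcal A_{1,2}\{\varphi_t\}\le C\|f-\Id\|_{L^2},
\]
and both $\varphi$ and its velocity belong to $L^1_{\rm loc}([0,1),\BV(M))$.
\end{thm}

The purpose of this paper is a simpler proof of this theorem and of its version
for all $p,q\in[1,\infty]$, which is \cite[Theorem 6.3]{SZ26}. Both are contained
in Theorem \ref{thm:main} below. There the flow and the constant are independent
of $p$ and $q$, and the speed is dominated by a single function of $x$. The only
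outside result that the proof needs is Hall's marriage theorem.

\subsection{Plan of the paper}
Section \ref{sec:outline} describes the argument and compares it with
\cite{SZ24,SZ26}. Section \ref{sec:prelim} solves a discrete packing problem and
constructs corners and swaps. Section \ref{sec:cross} treats the crossing of two
pipes. Section \ref{sec:pipes} assembles these pieces to prove the inequality for
permutations, and Section \ref{sec:proof} passes to the limit.

\section{Motion along planar pipes: an outline}\label{sec:outline}

\subsection{Strategy of proof}
We keep the general scheme of Schiffer and Zizza \cite{SZ24,SZ26}. One
approximates $f$ by permutations of small squares, following Lax \cite{Lax}. Each
square is joined to its image by a pipe that runs first horizontally and then
vertically, and a pipe is made thin if its route is long or crowded. A fixed
fraction of each square is sent through the pipe, and a partial reversal of the
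flow restores the remaining fluid. Where two pipes meet, the streams are
deflected away from each other and a swap corrects the error. All of these ideas
are theirs, as is the final concatenation of infinitely many permutations.

\subsection{Relation with the existing proof}
The simplification comes from three changes.

\begin{itemize}
\item \textbf{Crossing without stopping.} In \cite{SZ26} the fluid in the pipes
rests while the swaps take place. All crossings must then share one period, which
is arranged by splitting the pipes into subpipes, with a further construction for
unequal widths (Section 4 and Appendix C there). We let the two streams run side
by side for a short distance and swap them while they move. Nothing changes
outside the crossing, so each crossing keeps its own period. Moreover, every
crossing is an affine image of one model, whatever the two widths are
(Lemma \ref{lem:cross}).

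\item \textbf{Constant widths.} In \cite{SZ24,SZ26} the width of a pipe varies
from one edge of the grid to the next. We choose one width for each straight part
and place these parts greedily (Lemma \ref{lem:lanes}). The whole layout is then
given by four rectangles per square, listed in \eqref{eq:route}. This replaces the
adaptation of the three-dimensional construction of \cite{SZ24} on which
\cite[Theorem 5.6]{SZ26} rests.

\item \textbf{Unequal travel times.} We never adjust the volume of a pipe. An
upper bound suffices, because the four-step composition \eqref{eq:word} absorbs
the differences and returns all other fluid exactly to its place.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection*{General notation}
\begin{itemize}
\item $C$ is an absolute constant, which may change from line to line.
\item Identities between maps, and bijectivity, are understood up to null sets.
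\item $\mathcal R_N$ is the tiling of $M$ by the squares
$Q_v=N^{-1}(v+[0,1)^2)$, where $v\in V=\{0,\dots,N-1\}^2$.
\item For a bijection $\sigma$ of $V$, the \emph{permutation} $\psi_\sigma$ of
$\mathcal R_N$ translates each $Q_v$ onto $Q_{\sigma(v)}$.
\end{itemize}

\subsection{Elementary flows}
Call a family of maps $g_t$ \emph{piecewise affine} if the domain of each $g_t$ is
a union of convex polygons on which $g_t$ is affine, and the number of polygons is
bounded independently of $t$. This property is preserved by composition,
inversion and finite gluing. A bounded piecewise affine family on $M$ is bounded
in $\BV(M)$, since its restrictions to lines have boundedly many affine pieces.

\begin{definition}
An \emph{elementary flow} is a family $(\varphi_t)_{t\in[0,1]}$ of area-preserving
bijections of $M$ with $\varphi_0=\Id$, such that almost all trajectories
$t\mapsto\varphi_t(x)$ are Lipschitz with a common constant, and the families
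$\varphi_t$ and $\dot\varphi_t$ are piecewise affine. Given
$G\colon M\to[0,\infty)$, a map $\psi$ is \emph{realized with speed $G$} if
$\psi=\varphi_1$ for an elementary flow whose velocity satisfies
$|u(t,x)|\le G(x)$ almost everywhere.
\end{definition}

We use the same terms with any rectangle in place of $M$. For an elementary flow,
$\varphi$ and $u$ belong to $L^\infty_t\BV_x$. For $\chi\in C^1(\R^2)$ the integral
$\int_M\chi\circ\varphi_t$ is constant, and differentiating it gives
$\int_M u\cdot\nabla\chi=0$. Thus $u$, extended by zero, is divergence-free in
$\R^2$. (A bounded divergence-free field in $L^1_t\BV_x$ has a unique regular
Lagrangian flow \cite{Ambrosio}, so $u$ in turn determines $\varphi$.)

Reversing and concatenating flows gives the following rule: if
$\psi_1,\dots,\psi_k$ are realized with speed $G$, then
\begin{equation}\label{eq:rule}
 \psi_k^{\pm1}\circ\dots\circ\psi_1^{\pm1}\quad\text{is realized with speed }kG .
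\end{equation}

\subsection{The discrete problem}
The next lemma fits the pipes of one row into a strip of height one. The set
$I_i$ lists the squares visited by the $i$-th pipe, $J_i$ is its lane, and $m_i$
is proportional to its speed. The estimate is a variant of the congestion bound
in \cite[Lemma 3.4]{SZ26}, and the placement is the usual greedy one for storage
allocation.

\begin{lemma}[Lanes]\label{lem:lanes}
Let $Z\subset\Z$ be finite. For $i\in Z$, let $I_i$ be a set of $n_i$ consecutive
integers containing $i$. Then there are integers $m_i\ge n_i$ and open intervals
$J_i\subset(0,1)$ of length $1/(5m_i)$ such that
\begin{enumerate}
\item $J_i\cap J_j=\emptyset$ whenever $i\ne j$ and $I_i\cap I_j\ne\emptyset$;
\item $\|m\|_{\ell^p}\le10\|n\|_{\ell^p}$ for all $p\in[1,\infty]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D_i=\{j\in Z:|i-j|<2n_j\}$, $d_i=\#D_i$ and $m_i=2n_i+d_i$.

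(1) Let $F(k)=\#\{j:k\in I_j\}$. Suppose that $k\in I_i\cap I_j$. If $n_j\le n_i$,
then $|j-k|<n_i$. Otherwise $|i-j|<n_i+n_j<2n_j$, so $j\in D_i$. Hence
\[
 F(k)\le m_i\qquad\text{for all }k\in I_i .
\]
Choose the $J_i$ in order of increasing $\min I_i$. When we reach $i$, every
earlier $I_j$ that meets $I_i$ contains $k=\min I_i$. So we must avoid at most
$F(k)-1$ intervals, each of length at most $1/(5F(k))$. Their complement in
$(0,1)$ has measure at least $4/5$ and at most $F(k)$ components. One component
has length at least $4/(5F(k))\ge4/(5m_i)$, and we put $J_i$ there.

(2) If $j\in D_i$ and $n_j<d_i/8$, then $|i-j|\le2n_j-1<d_i/4-1$. There are at
most $d_i/2$ such $j$, so at least $d_i/2$ elements of $D_i$ have $n_j\ge d_i/8$.
Each $j$ belongs to fewer than $4n_j$ of the sets $D_i$. For $p<\infty$ we get
\[
 \sum_i\frac{d_i}2\Big(\frac{d_i}8\Big)^{p-1}
 \le\sum_i\sum_{j\in D_i}n_j^{p-1}\le4\sum_jn_j^p ,
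\]
that is, $\|d\|_{\ell^p}\le8\|n\|_{\ell^p}$. The case $p=\infty$ follows in the
limit.
\end{proof}

\subsection{Pipes and corners}
A \emph{pipe} of \emph{volume} $L$ is a continuous piecewise affine map
$\Theta\colon[0,L]\times[0,1]\to\R^2$ with $\det D\Theta=1$ that is affine on
both ends. Particles follow the curves $t\mapsto\Theta(s+t,r)$. They have speed
$|\partial_s\Theta|$, and they all need time $L$ to traverse the pipe. A
\emph{straight pipe of width $a$} is the map $(s,r)\mapsto(s/a,ar)$ followed by a
rotation and a translation. Its speed is $1/a$.

Since $\det D\Theta>0$, the wall $r=0$ is always on the right of the moving fluid.
So if one pipe ends on the segment where another begins, and both cross it in the
same direction, they join into a single pipe.

\begin{lemma}[Corner]\label{lem:corner}
Given an ordered pair of adjacent sides of $[0,3b]\times[0,3a]$, there is an
injective pipe in this rectangle from the middle third of the first side to the
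middle third of the second. Its volume is $\frac43ab$ and its speed is at most
$C(1/a+1/b)$.
\end{lemma}

\begin{proof}
First let $a=b=1$. Cut $[0,\frac43]\times[0,1]$ into three triangles by joining
$(\frac23,0)$ to the two upper vertices. Let $\Theta$ be affine on each triangle,
with
\[
 (0,0)\mapsto(0,1),\quad (0,1)\mapsto(0,2),\quad
 (\tfrac23,0)\mapsto(\tfrac23,\tfrac23),\quad
 (\tfrac43,1)\mapsto(2,0),\quad (\tfrac43,0)\mapsto(1,0).
\]
The triangles keep their orientation and their areas $\frac13,\frac23,\frac13$,
and their images do not overlap (Figure \ref{fig:corner}). This is a pipe from the
left side to the bottom side. The symmetries of the square give all other pairs
of sides, provided we replace $r$ by $1-r$ when we use a reflection. For general
$a,b$, take $(s,r)\mapsto\operatorname{diag}(b,a)\,\Theta(s/(ab),r)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
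 \begin{scope}[shift={(-3.6,1)}]
  \draw[fill=blue!20] (0,0) rectangle (1.333,1);
  \draw (0,1)--(0.667,0)--(1.333,1);
 \end{scope}
 \draw[->] (-1.8,1.5)--node[above]{$\Theta$}(-0.5,1.5);
 \draw[gray] (0,0) rectangle (3,3);
 \draw[fill=blue!20] (0,1)--(0.667,0.667)--(1,0)--(2,0)--(0,2)--cycle;
 \draw (0,2)--(0.667,0.667)--(2,0);
\end{tikzpicture}
\caption{A corner made of three triangles.}\label{fig:corner}
\end{figure}

\subsection{Swap of rectangles}
Let a rectangle $R$ be cut into two rectangles, not necessarily equal. Their
\emph{swap} translates the two pieces so that they fill $R$ in the opposite order,
and fixes all other points. We realize it with the square vortex of Depauw
\cite{Depauw}, as is done for adjacent squares in \cite{BZ,Zizza}.

\begin{lemma}[Swap]\label{lem:swap}
The swap is realized with speed $C\diam(R)\one_R$.
\end{lemma}

\begin{proof}
On $[-1,1]^2$ use the coordinates $\rho=\max(|x|,|y|)$ and
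$\lambda\in\R/8\rho\Z$, the arclength along the level set of $\rho$ measured from
its lower right vertex. These coordinates are piecewise linear, and the area
element is $d\rho\,d\lambda$. Hence $(\rho,\lambda)\mapsto(\rho,\lambda+4\rho t)$
is an elementary flow with speed at most $4$ and time-one map $-\Id$. By affine
conjugation, the half-turn of any rectangle $R'$ is realized with speed
$2\diam(R')\one_{R'}$. Apply a half-turn to $R$, and then to the image of each
piece. Two half-turns compose to a translation, so the result is the swap.
\end{proof}

\section{A building block for the crossing of pipes}\label{sec:cross}

Consider two infinite straight pipes, a horizontal one filling $\{|y|<a/2\}$ and
a vertical one filling $\{|x|<b/2\}$. Together they define a map $\Theta$ on the
disjoint union of two strips $\R\times(0,1)$. This map is two-to-one over the
overlap of the pipes. Write $\theta_t(s,r)=(s+t,r)$ on each strip. We make
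$\Theta$ injective by a local, time-periodic modification that keeps the
trajectories continuous.

\begin{lemma}[Crossing]\label{lem:cross}
There are a parallelogram $R\subset\{|x|<3b/2,\ |y|<3a/2\}$ containing the
overlap, and maps $\Theta_t$ of period $ab$ in $t$, such that
\begin{enumerate}
\item $\Theta_t=\Theta$ outside $\Theta^{-1}(R)$, and $\Theta_t$ is an
area-preserving bijection from $\Theta^{-1}(R)$ onto $R$;
\item for almost every $z$, the curve $t\mapsto\Theta_t(\theta_tz)$ is Lipschitz
with constant $C(1/a+1/b)$.
\end{enumerate}
The family $\Theta_t\circ\theta_t$ and its time derivative are piecewise affine.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.58]
 \foreach \k in {0,1}{
 \begin{scope}[shift={(9*\k,0)}]
  \fill[blue!30] (-2.5,-3.5)--(-1,-2)--(0,-2)--(0,0)--(-1,0)--(-2.5,-1.5)--cycle;
  \fill[blue!30] (2.5,3.5)--(1,2)--(0,2)--(0,0)--(1,0)--(2.5,1.5)--cycle;
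  \fill[red!30] (-2.5,3.5)--(-1,2)--(0,2)--(0,0)--(-1,0)--(-2.5,1.5)--cycle;
  \fill[red!30] (2.5,-3.5)--(1,-2)--(0,-2)--(0,0)--(1,0)--(2.5,-1.5)--cycle;
  \draw[dashed] (-1,-2) rectangle (1,2);
  \draw[very thick] (\k-1,-2) rectangle (\k,2);
  \draw[->] (-2.2,-2.2)--(-1.4,-1.4);
  \draw[->] (1.4,1.4)--(2.2,2.2);
  \draw[->] (-2.2,2.2)--(-1.4,1.4);
  \draw[->] (1.4,-1.4)--(2.2,-2.2);
  \node at (0,-3.3) {$\tau=\k$};
 \end{scope}}
\end{tikzpicture}
\caption{One period of the crossing in the coordinates $(\xi,\eta)$. The bold
block advances with the streams, and its two halves are swapped on the way.}
\label{fig:cross}
\end{figure}

\begin{proof}
After reflecting the axes, we may assume that both pipes point in the positive
direction. Use the coordinates
\[
 \xi=\frac xb+\frac ya,\qquad \eta=\frac ya-\frac xb,\qquad \tau=\frac t{ab},
\]
and index the maps by $\tau$. The pipes become $\{|\eta\mp\xi|<1\}$, with
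velocities $(1,\pm1)$. We can therefore label the points of the two strips by
$(\xi,c,\pm)$, with $|c|<1$, so that
\[
 \Theta(\xi,c,\pm)=(\xi,\,c\pm\xi)
\]
and the shift acts by $\xi\mapsto\xi+\tau$. Let $R=\{|\xi|<1,\ |\eta|<2\}$. It
contains the overlap $\{|\xi|+|\eta|<1\}$, and $\Theta^{-1}(R)=\{|\xi|<1\}$. It
lies in the required rectangle because $x=b(\xi-\eta)/2$ and $y=a(\xi+\eta)/2$.

Keep $\Theta_0=\Theta$ for $|\xi|\ge1$, and set
\[
 \Theta_0(\xi,c,\pm)=(\xi,\,c\pm\sgn\xi)\qquad\text{for }|\xi|<1 .
\]
The two streams now fill $R$ side by side. The map $\Theta_0$ is continuous
except at $\xi=0$, where they jump into each other's place.

We replace this jump by a swap in a moving block (Figure \ref{fig:cross}). Let
$W_\tau$ be the flow of Lemma \ref{lem:swap} that swaps the lower and upper halves
of $(-1,0)\times(-2,2)$. For $0\le\tau\le1$, define
\begin{equation}\label{eq:cross}
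 \Theta_\tau(\xi,c,\pm)=
 \begin{cases}
  (\tau,0)+W_\tau(\xi-\tau,\,c\mp1)&\text{if }\tau-1<\xi<\tau,\\
  \Theta_0(\xi,c,\pm)&\text{otherwise.}
 \end{cases}
\end{equation}
The first line equals $(\xi,c\mp1)$ when $\tau=0$ and $(\xi,c\pm1)$ when $\tau=1$.
In both cases \eqref{eq:cross} reduces to $\Theta_0$, so we may extend it
periodically.

Both $\Theta_0$ and the first line of \eqref{eq:cross} map $\{\tau-1<\xi<\tau\}$
bijectively onto $(\tau-1,\tau)\times(-2,2)$, and all these maps have the same
Jacobian as $\Theta$. This proves (1).

For (2), follow a particle starting at $(\xi,c,\pm)$ for one period. If
$-1<\xi<0$, it stays in the block, at the position
$(\tau,0)+W_\tau(\xi,c\mp1)$. If $\xi\notin[-1,0]$, it stays outside the block, at
the position $\Theta_0(\xi+\tau,c,\pm)$, and never meets the jump of $\Theta_0$.
In both cases the trajectory is $C$-Lipschitz, and position and velocity are
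piecewise affine in the starting point. In the original variables this gives
$|\dot x|\le C/a$ and $|\dot y|\le C/b$.
\end{proof}

\section{Flows in closed planar pipes}\label{sec:pipes}

\subsection{Statement and notation}
This section proves the inequality for permutations; compare
\cite[Theorem 5.1]{SZ26}. The field built there is also periodic in time, a
property that we neither need nor claim.

\begin{thm}\label{thm:perm}
Every permutation $\psi_\sigma$ of a tiling $\mathcal R_N$ is realized with a
speed whose $L^p$-norm is at most $C\|\psi_\sigma-\Id\|_{L^p}$ for all
$p\in[1,\infty]$.
\end{thm}

The statement is invariant under dilation, so in this section we take
$M=[0,15N]^2$ and $Q_v=15v+[0,15)^2$. Only the squares that move play a role.
Throughout, $v$ ranges over $V_*=\{v:\sigma(v)\ne v\}$, and $w$ stands for
$\sigma(v)$, which also lies in $V_*$. Put $\ell_v=|w-v|\ge1$, so that
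\begin{equation}\label{eq:norm}
 \|\psi_\sigma-\Id\|_{L^p}=15\cdot225^{1/p}\,\|\ell\|_{\ell^p}.
\end{equation}

\subsection{The layout}
In each row, apply Lemma \ref{lem:lanes} to the vertices $v\in V_*$ of that row.
Index them by $v_1$, and let the corresponding set consist of the integers from
$v_1$ to $w_1$ inclusive. Call the results $m_v$ and $J_v$. In each column, apply
the lemma to the vertices $w\in V_*$ of that column, indexed by $w_2$, with the
integers from $v_2$ to $w_2$. Call the results $m'_w$ and $J'_w$. Both sets of
integers have at most $2\ell_v$ elements, so
\begin{equation}\label{eq:m}
 \|m\|_{\ell^p}\le20\|\ell\|_{\ell^p},\qquad
 \|m'\|_{\ell^p}\le20\|\ell\|_{\ell^p}.
\end{equation}
Define two thin and two wide intervals for each $v$,
\[
 X_v=15v_1+J'_v,\quad Y_v=15v_2+J_v,\quad
 \hat X_v=15v_1+(12,15),\quad \hat Y_v=15v_2+(1,4).
\]
The route from $v$ to $w$ passes through the \emph{corner boxes}
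\begin{equation}\label{eq:route}
 X_v\times\hat Y_v\ \to\ \hat X_v\times\hat Y_v\ \to\ \hat X_v\times Y_v
 \ \to\ X_w\times Y_v\ \to\ X_w\times\hat Y_w .
\end{equation}
The last box is the first box of the route from $w$ to $\sigma(w)$. Consecutive
boxes are disjoint and share one factor. We call their convex hull a \emph{road}
(Figure \ref{fig:layout}). Each corner box is thus an end of one horizontal road
and of one vertical road.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.19]
 \draw[gray!60,step=15] (0,0) grid (45,30);
 \draw[fill=blue!12] (0.2,1) rectangle (15,4);
 \draw[fill=blue!12] (12,0.2) rectangle (15,4);
 \draw[fill=blue!12] (12,0.2) rectangle (30.8,0.8);
 \draw[fill=blue!12] (30.2,0.2) rectangle (30.8,19);
 \draw[fill=blue!12] (30.2,16) rectangle (45,19);
 \fill[black!60] (0.2,1) rectangle (0.8,4);
 \fill[black!60] (12,1) rectangle (15,4);
 \fill[black!60] (12,0.2) rectangle (15,0.8);
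 \fill[black!60] (30.2,0.2) rectangle (30.8,0.8);
 \fill[black!60] (30.2,16) rectangle (30.8,19);
 \fill[red!55] (1,2) rectangle (12,3);
 \fill[red!55] (31,17) rectangle (42,18);
 \node at (7.5,12) {$Q_v$};
 \node at (37.5,27) {$Q_w$};
 \node at (6.5,5.8) {$S_v$};
 \node at (36.5,20.8) {$S_w$};
 \node at (22.5,2.6) {$H_v$};
 \node at (33.3,8) {$K_w$};
\end{tikzpicture}
\caption{The route from $v$ to $w$, with corner boxes in gray and stations in red.
The widths of the thin roads are exaggerated.}\label{fig:layout}
\end{figure}

The first two roads of \eqref{eq:route} have width $3$ and lie in $Q_v$. The
third, $H_v$, is horizontal, with width $1/(5m_v)$ and length at most $15m_v$. The
fourth, $K_w$, is vertical, with width $1/(5m'_w)$ and length at most $15m'_w$.

\emph{Distinct parallel roads are disjoint.} Indeed, parallel wide roads lie in
different squares. Parallel thin roads that visit a common square have disjoint
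lanes, by Lemma \ref{lem:lanes}(1). Finally, the transverse coordinate modulo $15$
lies in $(0,1)$ on a thin road and outside $(0,1)$ on a wide one.

\emph{Perpendicular roads that meet either share a corner box or cross fully.}
Let $H=\tilde X\times Y$ be a horizontal road that meets a vertical road
$K=X\times\tilde Y$. If they share a corner box, that box is $H\cap K$. Otherwise
$K$ misses the two end boxes of $H$, since these lie in other vertical roads. As
$\tilde Y$ meets $Y$ and $X$ meets $\tilde X$, the interval $X$ must lie between
the projections of these two boxes. The same holds with the roles reversed. Hence
$H\cap K=X\times Y$, and this rectangle lies between the end boxes of both roads.
We call it a \emph{crossing box}. No third road meets it.

Set
\[
 G=\sum_{v\in V_*}\big(\one_{Q_v}+m_v\one_{H_v}+m'_v\one_{K_v}\big).
\]
The roads $H_v$ are disjoint and have area at most $3$, and the same is true of
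the $K_v$. So \eqref{eq:m}, \eqref{eq:norm} and $\ell_v\ge1$ give
\begin{equation}\label{eq:G}
 \|G\|_{L^p}\le\big(225^{1/p}+40\cdot3^{1/p}\big)\|\ell\|_{\ell^p}
 \le3\|\psi_\sigma-\Id\|_{L^p}\qquad(1\le p\le\infty).
\end{equation}
It remains to realize $\psi_\sigma$ with speed $CG$.

\subsection{The pipe flow}
Along the middle third of each road, between its two end boxes, lay a straight
pipe directed as in \eqref{eq:route}; it may have length zero. The four widths are
$1$, $1$, $1/(15m_v)$ and $1/(15m'_w)$. Thus if a pipe has width $a$, then $1/a$ is
an integer, and $1/a\le15G$ on its road. Join consecutive straight pipes by the
corners of Lemma \ref{lem:corner}.

Each cycle of $\sigma$ gives a closed pipe, parametrized by a cylinder
$(\R/T\Z)\times(0,1)$, where $T$ is its volume. Let $\Sigma$ be the disjoint union
of these cylinders, $\Theta\colon\Sigma\to M$ the parametrization, and
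$\theta_t(s,r)=(s+t,r)$.

The map $\Theta$ is injective except over the crossing boxes. Modify it in each
of them by Lemma \ref{lem:cross}. We obtain area-preserving bijections $\Theta_t$
from $\Sigma$ onto a set $\mathcal P\subset M$ that does not depend on $t$. Every
period $ab$ is the reciprocal of an integer, so $\Theta_1=\Theta_0$. The maps
$\Theta_t\circ\theta_t\circ\Theta_0^{-1}$, extended by the identity outside
$\mathcal P$, form an elementary flow. By the speed bounds of Lemmas
\ref{lem:corner} and \ref{lem:cross}, its time-one map
\begin{equation}\label{eq:Phi}
 \Phi=\Theta_0\circ\theta_1\circ\Theta_0^{-1}
 \quad\text{is realized with speed }CG .
\end{equation}
From now on we use $\Theta_0$ to put coordinates $(s,r)$ on $\mathcal P$. In them,
$\Phi$ is simply $s\mapsto s+1$.

The rectangle $S_v=15v+(1,12)\times(2,3)$ is the final part of the first straight
pipe of the route. We call it the \emph{station} of $v$. No vertical road meets it,
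so there $(s,r)$ differs from $(x,y)$ by a translation. The part of the pipe
between $S_v$ and $S_w$ is the \emph{link} of $v$. It consists of four corners,
each of volume at most $\frac43$, and four straight pieces, each of volume at most
$1$: the two thin pipes, and two pieces of width $1$ and length at most $1$. Its
volume therefore satisfies
\begin{equation}\label{eq:L}
 0<L_v<10 .
\end{equation}

\subsection{From the pipe flow to the permutation}
Let $q_v=15v+(11,12)\times(2,3)$ be the last unit square of $S_v$.

\begin{lemma}[Transport of one subsquare]\label{lem:parcel}
The map $\Psi$ that translates each $q_v$ onto $q_{\sigma(v)}$ and fixes all other
points is realized with speed $CG$.
\end{lemma}

\begin{proof}
All maps below preserve $r$, so we describe sets by their $s$-intervals. Given
$v$, put the origin of $s$ at the end of $S_v$ and write $L=L_v$. Then
$S_v=(-11,0)$, the link is $(0,L)$, and $S_w=(L,L+11)$.

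By \eqref{eq:L}, the adjacent rectangles $(10,11)$ and $(11,L+11)$ lie in $S_w$.
Let $E$ swap them, simultaneously for all $v$. Let $E'$ swap the first unit square
of every station with the rest of that station. By Lemma \ref{lem:swap}, both maps
are realized with speed $CG$. We claim that
\begin{equation}\label{eq:word}
 \Psi=E'\circ\Phi^{-10}\circ E\circ\Phi^{11}.
\end{equation}
Each step acts by a translation on each of the following three sets:
\[
\begin{array}{l|ccc}
 & S_v\setminus q_v & q_v & \text{link of }v\\ \hline
 \text{initially}        & (-11,-1) & (-1,0)      & (0,L)\\
 \text{after }\Phi^{11}  & (0,10)   & (10,11)     & (11,L+11)\\
 \text{after }E          & (0,10)   & (L+10,L+11) & (10,L+10)\\
 \text{after }\Phi^{-10} & (-10,0)  & (L,L+1)     & (0,L)\\
 \text{after }E'         & (-11,-1) & (L+10,L+11) & (0,L)
\end{array}
\]
As $v$ varies, the sets in any one line partition $\mathcal P$. This justifies the
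first entry of the third line, since $E$ moves only the sets in the other two
columns. The last line proves \eqref{eq:word}, because $(L+10,L+11)=q_w$ and all
four steps fix $M\setminus\mathcal P$. Now apply \eqref{eq:Phi} and
\eqref{eq:rule}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
Let $q$ be one of the $225$ unit lattice squares in $[0,15]^2$. At most $28$ swaps
of adjacent unit squares of $[0,15]^2$ carry $q$ to $(11,12)\times(2,3)$. Let $U_q$
perform these swaps simultaneously in all $Q_v$ with $v\in V_*$. Then
$U_q^{-1}\circ\Psi\circ U_q$ translates each $15v+q$ onto $15\sigma(v)+q$ and fixes
all other points. The composition of these $225$ maps is $\psi_\sigma$. By Lemma
\ref{lem:swap}, Lemma \ref{lem:parcel} and \eqref{eq:rule}, it is realized with
speed $CG$. The estimate is \eqref{eq:G}.
\end{proof}

\section{Proof of the sharp inequality}\label{sec:proof}

We return to $M=[0,1]^2$ and prove the result in its general form.

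\begin{thm}[Sharp Shnirelman's inequality for $\nu=2$]\label{thm:main}
Let $h\colon M\to M$ be continuous and area-preserving. There is a path
$(\varphi_t)_{t\in[0,1]}$ in $S(M)$ from $\Id$ to $h$, Lipschitz with values in
$L^\infty$, with the following properties.
\begin{enumerate}
\item For $t<1$ the map $\varphi_t$ is bijective. The velocity
$u=\dot\varphi_t\circ\varphi_t^{-1}$ is divergence-free and tangent to
$\partial M$, and $\varphi,u\in L^\infty_{\rm loc}([0,1),\BV(M))$.
\item We have $|u(t,x)|\le G(x)$ almost everywhere, for a function $G$ such that
\[
 \|G\|_{L^p}\le C\|h-\Id\|_{L^p}\qquad\text{for all }p\in[1,\infty].
\]
\end{enumerate}
Consequently, for $f,g\in\SDiff(M)$ there is one path that, for all
$p,q\in[1,\infty]$, belongs to $\mathcal C_{q,p}(f,g)$ and has velocity
\begin{equation}\label{eq:main}
 \|u\|_{L^q([0,1],L^p(M))}\le C\|f-g\|_{L^p}.
\end{equation}
\end{thm}

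\begin{proof}
We first recall Lax's approximation argument \cite{Lax}. Hall's theorem
\cite{Hall} says that finitely many finite sets have distinct representatives if,
for every $k$, any $k$ of them together contain at least $k$ elements. Apply it to
the sets $\{w\in V:h(Q_v)\cap Q_w\ne\emptyset\}$, $v\in V$. The hypothesis holds
because a union of $k$ squares lies, up to a null set, in the preimage of the
squares that its image meets, and $h$ preserves area. We obtain a bijection
$\sigma$ such that $h(Q_v)$ meets $Q_{\sigma(v)}$ for all $v$. Then
\[
 \|\psi_\sigma-h\|_{L^\infty}\le\sqrt2/N+\max_v\diam h(Q_v),
\]
which tends to $0$ as $N\to\infty$.

We may assume that $h\ne\Id$. Put $P_0=\Id$, and for $n\ge1$ choose a permutation
$P_n$ of a dyadic tiling with $\|P_n-h\|_{L^\infty}\le4^{-n}\|h-\Id\|_{L^1}$. Then
$\|P_n-h\|_{L^p}\le4^{-n}\|h-\Id\|_{L^p}$ for all $n\ge0$ and all $p$. The map
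$P_n\circ P_{n-1}^{-1}$ is again a permutation of a dyadic tiling. By Theorem
\ref{thm:perm}, it is realized with a speed $G_n$ satisfying
\[
 \|G_n\|_{L^p}\le C\|P_n\circ P_{n-1}^{-1}-\Id\|_{L^p}
 =C\|P_n-P_{n-1}\|_{L^p}\le5C\,4^{-n}\|h-\Id\|_{L^p}.
\]
Run these flows one after another, the $n$-th during $[1-2^{1-n},1-2^{-n}]$. The
resulting path satisfies (1), because each compact subinterval of $[0,1)$ involves
finitely many elementary flows. It satisfies (2) with $G=\sum_{n\ge1}2^nG_n$. In
particular
\[
 \|\varphi_t-\varphi_{t'}\|_{L^\infty}\le\|G\|_{L^\infty}|t-t'| .
\]
Since $\varphi_{1-2^{-n}}=P_n\to h$ in $L^\infty$, the path remains Lipschitz when
we set $\varphi_1=h$.

For the last assertion, take $h=g\circ f^{-1}$. This map is continuous, since $f$
is a continuous bijection of the compact set $M$. The path $\varphi_t\circ f$ goes
from $f$ to $g$ and has the same velocity $u$. As
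$\|h-\Id\|_{L^p}=\|g-f\|_{L^p}$, property (2) gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
Apply Theorem \ref{thm:main} with $h=f$. The regularity follows from (1), and (2)
gives $\mathcal A_{1,2}\{\varphi_t\}\le\|G\|_{L^2}\le C\|f-\Id\|_{L^2}$.
\end{proof}

\end{document}
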